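\documentclass[10pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\partial}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\runin}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\begin{flushleft}
\LARGE\bf Sharp bounds on the $\boldsymbol P$, $\boldsymbol T$, $\boldsymbol C$ noninvariance of
Poincar\'e invariant equations for massive particles
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Fushchych [1, 2] found three nonequivalent four-component equations for particles of mass $m>0$,
and decided which of the reflections $P$, $T$, $C$ and of the mass reflections each of them admits.
His criterion requires a reflection to transform both the Poincar\'e generators and the position
operator exactly. Here we determine by how much this requirement must fail, for every
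finite-component equation in his canonical form, with arbitrary spins and multiplicities. We prove a
sharp inequality between the error in the position and the error in the boost. It shows that an
unavoidable error in the position is at least one Compton wavelength. We find all the equations that
attain this bound, and the fastest decay that the kernel of a nonlocal reflection can have.

The related work known to us concerns exact reflections. They have been classified on
representations of the Poincar\'e group [3--5], studied together with a position operator [6], and
worked out for Dirac-type equations in other dimensions [7, 8]. That the Foldy--Wouthuysen
transformation for spin $\frac12$ is nonlocal on the Compton scale is classical; see [9] for a
quantitative study. These works treat existence questions or particular operators. We have not
found in the literature the lower bounds over all reflection operators given below, or their cases
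of equality.

We use the canonical representation of [2, 10]. The wave function takes values in a
finite-dimensional Hilbert space $V$. This space carries hermitian generators $S_{kl}$ of
$SU_2\otimes SU_2$, which obey the same commutation relations as $-i(y_k\p_l-y_l\p_k)$. It also
carries a hermitian matrix $\he$, with $\he^2=1$, that commutes with them. Indices $k,l$ run from 1
to 4 and $a,b,c$ from 1 to 3. The equation is $i\p_t\Phi=P_0\Phi$, and the generators on
$L^2(\mathbb R^3;V)$ are
\begin{equation}
\begin{split}
&P_0=\he E,\qquad P_a=p_a,\qquad J_{ab}=x_ap_b-x_bp_a+S_{ab},\\
&J_{0a}=tp_a-\tfrac12[x_a,P_0]_+-\he S_{ak}n_k,\qquad
E=\sqrt{\bp^2+m^2},\qquad n=(\bp,m)/E .
\end{split}\tag{1}
\end{equation}
Put $I_a=\frac12\varepsilon_{abc}S_{bc}$ and $K_a=S_{4a}$. Then $\frac12(I_a\pm K_a)$ are two
commuting angular momenta, with quantum numbers $s$ and $\tau$. So $V$ is a direct sum of
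irreducible pieces $D^\pm(s,\tau)$, where the sign is that of the energy. We write $(s,\tau)$ when
this sign is immaterial. Such a summand contains each spin $j=|s-\tau|,\dots,s+\tau$ once. With
$u=(\frac12,0)$ and $v=(0,\frac12)$, the three equations of [2] are
\begin{equation}
V_1=u^+\oplus v^-,\qquad V_2=u^+\oplus u^-,\qquad V_3=u^+\oplus v^+. \tag{2}
\end{equation}

There are sixteen types of reflection. They are labelled by signs $\eta_x,\eta_t,\eta_m,\eta_c$,
which equal $-1$ when, respectively, $\bx$, $t$ or $m$ is reversed, or the operator is antilinear.
A {\it reflection operator} $\Theta$ is a bounded operator with bounded inverse that takes initial
data with mass parameter $\eta_mm$ to initial data with parameter $m$ and satisfies
\begin{equation}
\Theta P_0=\eta_c\eta_tP_0\Theta,\qquad \Theta P_a=\eta_c\eta_xP_a\Theta,\qquad
\Theta J_{ab}=\eta_cJ_{ab}\Theta . \tag{3}
\end{equation}
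These relations are meant in their integrated form. The word ``unitary'' will include
``antiunitary''. We do not impose the two remaining conditions of [2], on the position and on the
boost. Instead we measure their failure by
\begin{equation}
\delta_X=\|\Theta x_3-\eta_xx_3\Theta\|,\qquad
\delta_J=\|\Theta J_{03}-\eta_c\eta_x\eta_tJ_{03}\Theta\|\quad(t=0). \tag{4}
\end{equation}
These are norms of forms on smooth functions of compact support in $\bp$, and they may be infinite.
By (3) they do not depend on the choice of axis. The equation is {\it invariant} under a type of
reflection if some operator of that type has $\delta_X=\delta_J=0$. The condition $\Theta^2\sim1$
of [2] is discussed in Note~1.

Let $\Theta_0$ be the substitution $\Phi(\bx)\to\Phi(\eta_x\bx)$, followed by complex conjugation
if $\eta_c=-1$. Let a tilde denote complex conjugation of a matrix if $\eta_c=-1$, and nothing
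otherwise. Conjugation by $\Theta_0$ turns the generators (1) with parameter $\eta_mm$, up to the
signs in (3) and (4), into generators of the same form with parameter $m$ and matrices
\begin{equation}
\he'=\eta_c\eta_t\tilde{\he},\qquad S'_{ab}=\eta_c\tilde S_{ab},\qquad
S'_{a4}=\eta_x\eta_m\tilde S_{a4}. \tag{5}
\end{equation}
Denote by $V'$ the space $V$ with these matrices, and put $\alpha=\eta_c\eta_t$,
$\beta=\eta_c\eta_x\eta_m$. Representations of $SU_2$ are self-conjugate. Hence $V'$ arises from
$V$ by reversing the energy signs if $\alpha=-1$ and interchanging $s$ with $\tau$ if $\beta=-1$.
For the operators named in [2] one has
\[
\begin{array}{c|c|c|c|c}
(\alpha,\beta)&(+,+)&(+,-)&(-,+)&(-,-)\\ \hline
&M_x,\ P^{(1)}T^{(2)}&P^{(1)},\ T^{(2)},\ M&P^{(2)},\ T^{(1)}&C,\ M_t
\end{array}
\]

Call an invertible matrix $R:V'\to V$ {\it admissible} if $R\he'=\he R$ and $RI'_a=I_aR$. Define
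\begin{equation}
\kappa=\min\{\|K_3R-RK'_3\|:\ R\ \mbox{admissible and unitary}\}. \tag{6}
\end{equation}
We put $\kappa=\infty$ if there is no admissible matrix. This happens only when $\alpha=-1$ and
the two energy signs have different spin content.

For $\kappa<\infty$, let $\nu$ be the least integer $\geq0$ with the following property. For each
energy sign and each $j$, consider the summands with that sign which contain spin $j$. Those of $V$
can be paired one-to-one with those of $V'$ so that every pair $(s,\tau)$, $(s',\tau')$ has
\begin{equation}
2\max(|s-s'|,|\tau-\tau'|)\le\nu . \tag{7}
\end{equation}

For every equation (1) and each of the sixteen reflections we obtain the following results.

\begin{enumerate}
\item[1)] Every unitary reflection operator satisfies
\begin{equation}
m\,\delta_X+\delta_J\ \ge\ \kappa . \tag{8}
\end{equation}
If $\kappa<\infty$, then for each $\lambda\in[0,1]$ there is a unitary reflection operator with
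$m\delta_X=\lambda\kappa$ and $\delta_J=(1-\lambda)\kappa$.

\item[2)] The equation is invariant if and only if $V'\simeq V$, and then $\kappa=0$. Otherwise
$\kappa\ge1$. For a noninvariant equation, $\kappa=1$ if and only if
\begin{equation}
V\simeq Y\oplus(u\otimes W_+)\oplus(v\otimes W_-),\qquad
V'\simeq Y\oplus(v\otimes W_+)\oplus(u\otimes W_-), \tag{9}
\end{equation}
where $Y$, $W_+$, $W_-$ are direct sums, possibly zero, of representations $D^\pm(s,\tau)$.

\item[3)] Suppose that $V$ consists of the representations $D^\pm(s,\tau)$ and $D^\pm(\tau,s)$ for
one pair $s,\tau$, with any multiplicities, and that $0<\kappa<\infty$. Then
\begin{equation}
\kappa=\frac{2|s-\tau|\,(s+\tau+1)}{|s-\tau|+1}. \tag{10}
\end{equation}
In particular $\kappa=2s$ for particles of a single spin $s$, that is, for $\tau=0$.

\item[4)] Let $\Theta$ be a reflection operator with $\delta_J=0$, unitary or not. Then
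$\Theta\Theta_0^{-1}$ is convolution with a matrix kernel $\mathcal R(\bx)$. Either
$\Theta\Theta_0^{-1}$ is a constant matrix, in which case we put $N=0$, or there is an integer
$N\ge1$ such that
\begin{equation}
0<\lim_{|\bx|\to\infty}|\bx|^{2-N/2}e^{m|\bx|}\,\|\mathcal R(\bx)\|<\infty . \tag{11}
\end{equation}
If $\kappa<\infty$, the smallest $N$ that occurs is exactly $\nu$. A noninvariant equation has a
unitary such operator with $N=1$ if and only if $\kappa=1$.
\end{enumerate}

The criterion of [2] can therefore be weakened in two ways without changing any invariance property.
It suffices that a unitary operator have $m\delta_X+\delta_J<1$. It also suffices that
$\delta_J=0$ and $\mathcal R(\bx)=o(|\bx|^{-3/2}e^{-m|\bx|})$. Neither threshold can be relaxed.
Indeed, every noninvariance of $V_1$ and $V_2$ listed in [2] has $\kappa=1$, while those of $V_3$
have $\kappa=\infty$.

\runin{Proof of 1).}
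Write $\Theta=r\Theta_0$. By (3), $r$ commutes with $p_a$, so it is multiplication by a bounded
matrix function $r(\bp)$. This function satisfies $r\he'=\he r$ and is covariant under rotations.
Since $x_a=i\p/\p p_a$, substitution in (4) gives
\begin{equation}
\begin{split}
&\delta_X=\operatorname{ess\,sup}\|\p_3r\|,\qquad
\delta_J=\operatorname{ess\,sup}\|\Lambda_3r\|,\\
&\Lambda_ar\equiv iE\,\p_ar+n_k(S_{ak}r-rS'_{ak}),
\end{split}\tag{12}
\end{equation}
with derivatives in the sense of distributions. If either number is finite, covariance shows that
all first derivatives of $r$ are bounded. Then $r$ is Lipschitz continuous, and $R=r(0)$ is
admissible. It is unitary if $\Theta$ is. Almost everywhere we have
\[
\|n_k(S_{3k}r-rS'_{3k})\|\le E\delta_X+\delta_J .
\]
Letting $\bp\to0$, so that $n\to e_4=(0,0,0,1)$, we get (8).

To construct the extremal operators, let $U$ and $U'$ be the representations of $SU_2\otimes SU_2$
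on $V$ and $V'$. An admissible $R$ intertwines the stabilizer of $e_4$. Hence
\begin{equation}
F(he_4)=U(h)RU'(h)^{-1},\qquad h\in SU_2\otimes SU_2, \tag{13}
\end{equation}
defines a smooth covariant function on the unit sphere $S^3$. The infinitesimal form of covariance is
\begin{equation}
S_{kl}F-FS'_{kl}=i(y_k\p_l-y_l\p_k)F. \tag{14}
\end{equation}
The group is transitive on unit tangent vectors. Evaluating (14) at $e_4$, we find for every tangent
vector $\zeta$ at every point
\begin{equation}
\|dF(\zeta)\|=|\zeta|\,\|K_3R-RK'_3\|. \tag{15}
\end{equation}

Let $R$ attain the minimum (6). Write $n=(\omega\sin\theta,\cos\theta)$, where $\omega=\bp/|\bp|$
and $\tan\theta=|\bp|/m$. Take
\begin{equation}
r(\bp)=F(y),\qquad y=(\omega\sin\lambda\theta,\ \cos\lambda\theta). \tag{16}
\end{equation}
This defines a unitary reflection operator. For a unit vector $e\in\mathbb R^3$, (12) and (14) give
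\[
\p_er=dF(\p_ey),\qquad e_a\Lambda_ar=i\,dF(\zeta_e),\qquad
\zeta_e=E\,\p_ey-(n\cdot y)e+(y\cdot e)n .
\]
With $y^\perp=(\omega\cos\lambda\theta,-\sin\lambda\theta)$, differentiation yields
\begin{equation}
\begin{array}{lll}
e\perp\omega:& m\,\p_ey=\sin(\lambda\theta)\cot\theta\;e,&
\zeta_e=-\sin\big((1-\lambda)\theta\big)\cot\theta\;e,\\[1mm]
e=\omega:& m\,\p_ey=\lambda\cos^2\theta\;y^\perp,&
\zeta_e=-(1-\lambda)\cos\theta\;y^\perp .
\end{array}\tag{17}
\end{equation}
The vectors in the two rows are orthogonal, and $\theta\cot\theta\le1$. Hence
$m|\p_ey|\le\lambda$ and $|\zeta_e|\le1-\lambda$ for every unit $e$. By (15),
$m\delta_X\le\lambda\kappa$ and $\delta_J\le(1-\lambda)\kappa$. By (8) both are equalities.

\runin{Proof of 2).}
By (12), $\delta_X=\delta_J=0$ means that $r$ is a constant matrix intertwining $V'$ with $V$. Such
a matrix can be chosen unitary, which proves the first assertion. If (9) holds, identify the
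underlying spaces of $u$ and $v$. On them $K_3=\frac12\sigma_3$ and $-\frac12\sigma_3$
respectively, where $\sigma_a$ are the Pauli matrices. So $\kappa\le1$.

It remains to show that $V'\not\simeq V$ and $\kappa\le1$ imply $\kappa=1$ and (9). We deform one
twisted Dirac operator on $S^3$ into another and apply the Lichnerowicz formula at a zero mode. This
idea is taken from the proof of Llarull's rigidity theorem [11] by Li, Su and Wang [12]. In our
situation it reduces to a calculation with finite matrices.

The two energy signs can be treated separately. Fix one for which $V$ and $V'$ differ, and identify
the two spaces by a minimizing $R$. They then have the same $I_a$, and
\[
[K_a,K_b]=[K'_a,K'_b]=i\varepsilon_{abc}I_c,\qquad B_a\equiv K_a-K'_a,\qquad
\|B_a\|\le\kappa\le1 .
\]
For $K_a(q)=K'_a+qB_a$, $0\le q\le1$, it follows that
\begin{equation}
[K_a(q),K_b(q)]=i\varepsilon_{abc}I_c-q(1-q)[B_a,B_b],\qquad
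[K_a(\tfrac12),B_b]=[K_b(\tfrac12),B_a]. \tag{18}
\end{equation}
Let $W$ be an irreducible representation of $SU_2\otimes SU_2$, to be chosen below. On
$\mathbb C^2\otimes W\otimes V$ put
\[
A_a(q)=K^W_a+K_a(q),\qquad L_a=I^W_a+I_a,\qquad \mathcal D(q)=\sigma_aA_a(q).
\]
The hermitian matrix $\mathcal D(q)$ is a rotational scalar. We restrict it to the subspace
$\mathcal S$ of singlets, defined by $(\frac12\sigma_a+L_a)\psi=0$.

We first choose $W$ so that $\mathcal D(q)$ has a zero mode. At $q=1$, a summand $(s,\tau)$ of
$W\otimes V$ contributes one singlet if $|s-\tau|=\frac12$, and none otherwise. On that singlet
\[
\mathcal D(1)=-2A_aL_a=-2(s-\tau)(s+\tau+1).
\]
Define an additive function $\ell$ on representations by $\ell(s,\tau)=\pm1$ for
$s-\tau=\pm\frac12$, and $\ell(s,\tau)=0$ otherwise. Then $\mathcal D(1)$ is invertible and has
signature $-\ell(W\otimes V)$. Likewise $\mathcal D(0)$ is invertible and has signature
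$-\ell(W\otimes V')$.

The representation ring of $SU_2\otimes SU_2$ is $\mathbb Z[u,v]$, and restriction to rotations is
the substitution $u=v$. Since $V$ and $V'$ have the same spin content,
\begin{equation}
[V]-[V']=(u-v)X,\qquad X\neq0 . \tag{19}
\end{equation}
By the Clebsch--Gordan rule, $\ell\big((u-v)\cdot(s,\tau)\big)$ is 2 for $s=\tau=0$ and vanishes
otherwise; only $s-\tau=0,\pm1$ need checking. Consequently $\ell(W\otimes V)-\ell(W\otimes V')$ is
twice the coefficient of $W$ in $X$. Choose $W$ for which this coefficient is nonzero. The
signatures at the two ends then differ. So $\mathcal D(q)\psi=0$ for some $q\in(0,1)$ and some unit
vector $\psi\in\mathcal S$.

Put $Q_a=\sigma_aB_a$, without summation. By (18),
\[
\mathcal D(q)^2=A_aA_a-\sigma_aL_a-q(1-q)\sum_{a\ne b}Q_aQ_b .
\]
On $\mathcal S$ we have $-\sigma_aL_a=\frac32$. Therefore
\begin{equation}
\frac32+\sum_a\|A_a\psi\|^2=q(1-q)\sum_{a\ne b}\langle Q_a\psi,Q_b\psi\rangle\le\frac32\,\kappa^2 .
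\tag{20}
\end{equation}
This proves $\kappa=1$, with equality throughout. Thus $q=\frac12$, $A_a\psi=0$, and
$Q_1\psi=Q_2\psi=Q_3\psi$ is a unit vector $\phi$. It lies in $\mathcal S$, because
$\phi=\frac13\sum_aQ_a\psi$. Since $Q_a^2\le1$ and $\|Q_a\psi\|=1$, we also have $Q_a\phi=\psi$.

Next we show that $A_a\phi=0$. From $B_b\psi=\sigma_b\phi$ we get
$[A_a,B_b]\psi=\sigma_bA_a\phi$. By (18) this is symmetric in $a$ and $b$. Multiplying by
$\sigma_a\sigma_b$ gives $\sigma_aA_a\phi=-\sigma_bA_b\phi$ for $a\ne b$, without summation. As
there are three indices, all three vectors vanish.

Choose $\rho=\pm1$ so that $\chi=\psi-\rho\phi\ne0$. Then
\[
I_a\chi=-(\tfrac12\sigma_a+I^W_a)\chi,\qquad K_a(\tfrac12)\chi=-K_a^W\chi,\qquad
B_a\chi=-\rho\sigma_a\chi .
\]
Regard $\chi$ as a linear map into $V$ from the dual of $\mathbb C^2\otimes W$. Both factors are
self-dual, so we obtain a nonzero map $f:\mathbb C^2\otimes W\to V$ with
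\begin{equation}
I_af=f(\tfrac12\sigma_a+I_a^W),\qquad K_af=f(\tfrac\rho2\sigma_a+K^W_a),\qquad
K'_af=f(-\tfrac\rho2\sigma_a+K^W_a). \tag{21}
\end{equation}
Its kernel is invariant under $\sigma_a$, $I^W_a$ and $K^W_a$, which act irreducibly. Hence $f$ is
injective. For $\rho=1$ its image is $u\otimes W$ as a part of $V$ and $v\otimes W$ as a part of
$V'$. For $\rho=-1$ the two are interchanged. The orthogonal complement of the image is invariant
under $I_a$, $K_a$ and $K'_a$, and on it still $\|B_a\|\le1$. We repeat the argument there until the
two remaining representations are equivalent. This gives (9).

\runin{Proof of 3).}
The hypothesis $0<\kappa<\infty$ forces $j_0=|s-\tau|>0$. On $(s,\tau)$ we have
$I_aK_a=g\equiv(s-\tau)(s+\tau+1)$. Write $K_3=K^{(0)}+K^{(1)}$, where $K^{(0)}$ preserves $j$ and
$K^{(1)}$ changes it by $\pm1$. The projection theorem for vector operators gives
\[
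K^{(0)}=\frac{g\,I_3}{j(j+1)},\qquad \|K^{(0)}\|=\frac{|g|}{j_0+1}.
\]
Replacing $K_a$ by $-K_a$ gives $(\tau,s)$. After conjugation by $(-1)^{j-j_0}$, which commutes with
$I_a$, its matrix $K_3$ becomes $-K^{(0)}+K^{(1)}$. For each energy sign, $V$ and $V'$ have equally
many summands. They can therefore be realized with the same $\he$, $I_a$ and $K^{(1)}$. Then $R=1$
gives $\kappa\le2\|K^{(0)}\|$.

Conversely, let $R$ be admissible and unitary. Choose an energy sign for which $(s,\tau)$ has
different multiplicities in $V$ and $V'$. Compress $K_3$ and $RK_3'R^{-1}$ to the states with this
sign and with $j=I_3=j_0$. Both compressions have only the eigenvalues $\pm g/(j_0+1)$, and the
multiplicities differ. By counting dimensions, they have a common eigenvector with opposite
eigenvalues. So $\kappa\ge2|g|/(j_0+1)$, which proves (10).

\runin{Proof of 4).}
If $\delta_J=0$, then $r$ is Lipschitz and $\Lambda_ar=0$. Along each ray this is a linear ordinary
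differential equation, so $r$ is determined by the admissible matrix $R=r(0)$. By (17) with
$\lambda=1$, the function $F(n)$ is a solution, whether or not $R$ is unitary. The operators in
question are thus exactly those with $r=F(n)$ and $R$ admissible.

The entries of $F$ span a finite-dimensional invariant space of functions on $S^3$. Hence $F$ is a
finite sum of spherical harmonics, and
\begin{equation}
r(\bp)=\sum_{k=0}^NE^{-k}h_k(\bp,m),\qquad h_N\ne0 . \tag{22}
\end{equation}
Here $h_k$ is a covariant harmonic polynomial on $\mathbb R^4$, homogeneous of degree $k$. For
$k\ge1$ the inverse Fourier transform of $E^{-k}$ is the Bessel kernel [13]. It is a positive
multiple of $|\bx|^{(k-3)/2}\,{\rm K}_{(k-3)/2}(m|\bx|)$, where ${\rm K}$ is the Macdonald function.
It behaves like $|\bx|^{k/2-2}e^{-m|\bx|}$ at infinity, and its asymptotic expansion may be
differentiated term by term. To leading order $-i\nabla$ acts as $im\hat{\bx}$, where
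$\hat{\bx}=\bx/|\bx|$. So for $N\ge1$
\[
\mathcal R(\bx)=c_N|\bx|^{N/2-2}e^{-m|\bx|}\big[h_N(i\hat{\bx},1)+O(|\bx|^{-1/2})\big],
\qquad c_N>0 .
\]
By covariance, $\|h_N(i\hat{\bx},1)\|$ does not depend on $\hat{\bx}$. Suppose it were zero. Then
$h_N(i\boldsymbol y,y_4)$ would vanish on the cone $y_4=\pm|\boldsymbol y|$, and $h_N$ would be
divisible by $y_1^2+\dots+y_4^2$. This is impossible for a nonzero harmonic polynomial, so (11)
holds.

The harmonics of degree $k$ form the representation $(\frac k2,\frac k2)$. The block of $h_k$
between summands $(s',\tau')$ and $(s,\tau)$ therefore vanishes unless $2|s-s'|\le k$ and
$2|\tau-\tau'|\le k$. On the states with a given energy sign, spin $j$ and $I_3=j$, the matrix
$R=F(e_4)$ is square. Its rows and columns are labelled by the summands that contain this spin. Any
nonzero term of its determinant gives a pairing as in (7), with $N$ in place of $\nu$. Hence
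$N\ge\nu$.

For the converse we use the symbols of the Stein--Weiss gradients [14], in spinor form. Put
$l_1=s+\tau$ and $l_2=s-\tau$. Realize $(s,\tau)$ as the polynomials in $z,w\in\mathbb C^2$ of
bidegree $(2s,2\tau)$. Identify $S^3$ with $SU_2$, so that $e_4=1$ and the group acts by
$y\to h_1yh_2^{-1}$. The following four operators are covariant and linear in the coordinates of
$y$:
\begin{itemize}
\item multiplication by $\det(z,yw)$, and its adjoint, which change $l_1$ by $+1$ and $-1$;
\item the operators $(y^\dagger z)\cdot\p_w$ and $(yw)\cdot\p_z$, which change $l_2$ by $+1$ and
$-1$.
\end{itemize}
At $y=1$, each of them is nonzero on every spin $j$ present in both its source and its target. For
the first two this holds because multiplication is injective. The last two act on the extreme vector
\[
\det(z,w)^{l_1-j}z_1^{\,j+l_2}w_1^{\,j-l_2}
\]
with the factors $j-l_2$ and $j+l_2$, and these are nonzero when the target contains spin $j$.

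Now let two summands have a spin in common. Join them by a shortest path of unit steps in
$(l_1,l_2)$. Its length is
\[
|l_1-l_1'|+|l_2-l_2'|=2\max(|s-s'|,|\tau-\tau'|).
\]
Every common spin $j$ satisfies $|l_2|\le j\le l_1$ along the whole path. The product of the above
operators along the path is thus a covariant polynomial of this degree, and at $e_4$ it is nonzero
on every common spin.

Let $F$ be a linear combination of these polynomials, with independent coefficients, over all pairs
that have equal energy signs, share a spin and satisfy (7). For each sign and each $j$, the
determinant considered above is a polynomial in the coefficients. It is not identically zero,
because a pairing contributes a monomial that no other term can cancel. For generic coefficients all
these determinants are nonzero. Then $F(e_4)$ is admissible and $N\le\nu$.

Finally, let $F$ be unitary with $N=1$. For a unit tangent vector $\zeta$ we have
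$dF(\zeta)=h_1(\zeta)=\frac12[F(\zeta)-F(-\zeta)]$, so $\kappa\le1$ by (15). Conversely, under (9)
the matrix $R$ used in the proof of 2) gives $F=1$ on $Y$ and $F=(y_4\pm i\sigma_ay_a)\otimes1$ on
the other two summands. This $F$ is unitary and has $N=1$.

\runin{Note 1.}
The lower bounds do not use the condition $\Theta^2\sim1$. For particles of a single spin they
remain sharp when it is imposed. The operators (16) can be written as
\[
\Theta=\mathcal U_\lambda(m)\,R\Theta_0\,\mathcal U_\lambda(\eta_mm)^{-1},\qquad
\mathcal U_\lambda=\exp(i\lambda\theta S_{a4}\omega_a),
\]
with $\theta$ odd in $m$. So if $(R\Theta_0)^2=\pm1$, the same holds for every $\lambda$. In case 3)
with $\tau=0$ we have $\|K_3\|=\|K'_3\|=s$, so every admissible unitary $R$ is a minimizer. We may
take an involutive permutation of the summands, multiplied by $e^{i\pi I_2}$ in the antilinear case.
Then $(R\Theta_0)^2=\pm1$.

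For an invariant equation a similar choice works. One pairs each summand with its image and, if
$\beta=-1$, interchanges its two tensor factors. The square is then 1 or the rotation by $2\pi$.

As in [2], all the statements concern the position operator $\bx$ of the form (1). The operator
$\mathcal U_1$ connects (1) with the Foldy representation [15]. The Newton--Wigner position [16],
which is $\mathcal U_1\bx\,\mathcal U_1^{-1}$, is reflected exactly by the operators with
$\lambda=1$.

\runin{Note 2.}
Since $V'$ depends only on $(\alpha,\beta)$, the exact reflections of an equation correspond to one
of the five subgroups of $\mathbb Z_2\times\mathbb Z_2$. The three subgroups of order two give the
three cases of [2]. The whole group gives the totally invariant equations, which are the direct sums
of those in Note~3 of [2].

Every equation with $1\le\kappa<\infty$ reaches $\kappa=1$ after a suitable totally invariant
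equation $Z$ is added to it. To see this, write $X=[W_+]-[W_-]$ in (19) for each energy sign. Choose
$Z$ to contain $(u\otimes W_+)\oplus(v\otimes W_-)$. Then $V\oplus Z$ satisfies (9).

\runin{Note 3.}
For mixtures of different multiplets we have no closed formula for the finite-dimensional minimum
(6), nor for the smallest $N$ among unitary operators. Both can depart from the pattern above. Take
$V=D^+(1,0)\oplus D^+(\frac12,\frac12)$ and the reflection $P^{(1)}$. On the two triplets, $R$ is a
unitary $2\times2$ matrix; let $\mu$ be the modulus of its diagonal entries. Then $K_3R-RK'_3$ has
norm $1+\mu$ on the states with $I_3=\pm1$. On the states with $I_3=0$ its norm is $\sqrt{2-2\mu}$
for the best choice of phases. Equating the two gives $\kappa=\sqrt5-1$. Here $\nu=1$, but by 4) no
unitary operator has $N=1$.

\runin{Note 4.}
Statement 1) and the gap between $\kappa=0$ and $\kappa=1$ hold for $P(1,d)$ with any $d\ge3$. One
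takes $S_{kl}$ to be generators of $SO_{d+1}$, defines $V'$ by (5), and uses $S_{d,d+1}$ in (6). The
proof of 1) is unchanged, with $S^d$ in place of $S^3$.

For the gap, identify $V'$ with $V$ by a minimizing $R$. Consider a joint eigenspace of $\he$ and
the Cartan generators $S_{12},\dots$ of $SO_{d-1}$. On it the eigenvalues of $S_{d,d+1}$ and of
$S'_{d,d+1}$ are all congruent modulo 1 to that of $S_{12}$. By Weyl's inequality [17], the ordered
eigenvalues of two hermitian matrices differ by at most the norm of their difference. So if
$\kappa<1$ the two spectra coincide. Then $V$ and $V'$ have the same weights and are equivalent.

For odd $d$, a half-spinor representation with the reflection $P^{(1)}$ attains $\kappa=1$. For even
$d$, the groups $SO_d$ and $SO_{d+1}$ have equal rank. An admissible matrix then already forces
equal weights, and only $\kappa=0$ and $\kappa=\infty$ occur.

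\medskip

\begin{enumerate}
\footnotesize

\item Fushchych W.I., {\it Lett. Nuovo Cimento}, 1972, {\bf 4}, 344, {\tt quant-ph/0206104}.

\item Fushchych W.I., {\it Lett. Nuovo Cimento}, 1973, {\bf 6}, 133, {\tt quant-ph/0206105}.

\item Wigner E.P., in {\it Group Theoretical Concepts and Methods in Elementary Particle Physics},
ed. F.~G\"ursey, Gordon and Breach, New York, 1964, p.~37.

\item Fushchych W.I., Nikitin A.G., {\it Symmetries of Equations of Quantum Mechanics}, Allerton
Press, New York, 1994.

\item Buchbinder I.L., Gitman D.M., Shelepin A.L., {\tt hep-th/0010035}.

\item Nistic\`o G., {\tt arXiv:1811.01546}; {\tt arXiv:1901.11481}.

\item Fushchych W.I., Preprint ITF-69-17, Kyiv, 1969, {\tt quant-ph/0206045}.

\item Li Y.-Y., Wan Z., Wang J., Yau S.-T., You Y.-Z., {\tt arXiv:2412.11958}.

\item Rusin T.M., Zawadzki W., {\tt arXiv:1108.4143}.

\item Fushchych W.I., {\it Theor. Math. Phys.}, 1971, {\bf 7}, 3.

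\item Llarull M., {\it Math. Ann.}, 1998, {\bf 310}, 55.

\item Li Y., Su G., Wang X., {\tt arXiv:2306.06906}.

\item Aronszajn N., Smith K.T., {\it Ann. Inst. Fourier}, 1961, {\bf 11}, 385.

\item Stein E.M., Weiss G., {\it Amer. J. Math.}, 1968, {\bf 90}, 163.

\item Foldy L.L., {\it Phys. Rev.}, 1956, {\bf 102}, 568.

\item Newton T.D., Wigner E.P., {\it Rev. Mod. Phys.}, 1949, {\bf 21}, 400.

\item Bhatia R., {\it Matrix Analysis}, Springer, New York, 1997, Chapter III.

\end{enumerate}
\end{document}
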